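\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
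\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Automorphisms of threefolds containing a surface]
{Automorphism groups of compact complex threefolds containing a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected compact complex manifold of dimension three, not
necessarily K\"ahler. We prove that the group $\Aut(X)$ is Jordan if $X$
contains at least one analytic surface. The proof rests on a theorem valid in
every dimension: a group of automorphisms of an irreducible complex space is
Jordan if it preserves an irreducible compact analytic subset and induces a
Jordan group on it. It also follows that all singular irreducible compact
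complex spaces of dimension three, and all singular normal ones of dimension
four, have Jordan automorphism groups.
\end{abstract}

\subjclass[2020]{32M05, 32J17, 32J18, 14J50, 57S17.}
\keywords{Jordan groups, non-K\"ahler threefolds, algebraic reduction, normal
bundles, holomorphic Lefschetz formula}
\maketitle

\section{Introduction}\label{intro}

Let $X$ be an irreducible compact complex space, $\Aut(X)$ the group of its
biholomorphic transformations, and $a(X)$ the transcendence degree of its field
of meromorphic functions. Complex spaces are always reduced and Hausdorff. By a
{\sl threefold} we mean a connected compact complex manifold of dimension $3$.

The following notion is due to V.L. Popov \cite{Po11}.

\begin{definition}\label{jordan}
A group $\Gamma$ is {\sl Jordan} if, for some constant $J$, each finite
subgroup of $\Gamma$ has an abelian subgroup of index at most $J$.
\end{definition}

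\begin{remark}
1) One gets the same class of groups if the abelian subgroup is required to be
normal.

2) The property passes to subgroups, and from a subgroup of finite index to the
whole group.
\end{remark}

We are concerned with the following open question (see the survey \cite{LMZ}):
{\it is $\Aut(X)$ Jordan for every irreducible compact complex space $X$?}

\begin{example}\label{known}
The answer is known to be positive in these cases.
\begin{itemize}
\item[(1)] $X$ is projective (S. Meng and D.-Q. Zhang \cite{MZ}), normal and
K\"ahler (J.H. Kim \cite{Kim}), or a Moishezon threefold (Yu. Prokhorov and
C. Shramov \cite{PS19}).
\item[(2)] More generally, $X$ is in Fujiki's class $\mathcal C$, that is,
bimeromorphic to a compact K\"ahler manifold (S. Meng, F. Perroni and
D.-Q. Zhang \cite{MPZ}).
\item[(3)] $X$ is a smooth surface (Yu. Prokhorov and C. Shramov \cite{PS21}).
\item[(4)] $X$ is a manifold with nonzero Euler characteristic (I. Mundet i
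Riera \cite{Mu19}).
\item[(5)] $X$ is a Hopf manifold (A. Savelyeva \cite{Sa}) or a complex
parallelizable manifold (A. Golota \cite{Go}).
\end{itemize}
Besides, the identity component of $\Aut(X)$ is always Jordan \cite{Po18}.
\end{example}

\begin{example}\label{nonjordan}
Some closely related groups are not Jordan.
\begin{itemize}
\item[(1)] The group of birational transformations of $E\times\BP^1$, where $E$
is an elliptic curve (Yu. Zarhin \cite{Za}).
\item[(2)] The group of diffeomorphisms of the same manifold (B. Csik\'os,
L. Pyber and E. Szab\'o \cite{CPS}).
\end{itemize}
In both cases the reason is that finite Heisenberg groups act on line bundles
of unbounded degree over $E$.
\end{example}

In the K\"ahler case every finite subgroup of $\Aut(X)$ meets the identity
component in a subgroup of bounded index. No such statement is available for
general $X$, and the question is open already for threefolds.

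Our first result allows one to check the Jordan property on an invariant
subset.

\begin{theorem}[see Section~\ref{vector}]\label{local}
Let $X$ be an irreducible complex space, not necessarily compact, and let
$Z\subset X$ be a nonempty irreducible compact analytic subset. Let
$\Gamma\subset\Aut(X)$ be a subgroup that preserves $Z$. If the image of
$\Gamma$ in $\Aut(Z)$ is Jordan, then $\Gamma$ is Jordan.
\end{theorem}

For $X$ smooth and $Z$ in class $\mathcal C$ this is \cite[Theorem~1.1]{MPZ},
which is the closest earlier result. As in \cite{Mu19} and \cite{MPZ}, we let
finite groups act on the normal bundle of $Z$. In \cite{MPZ} the problem is then
reduced to a compact K\"ahler manifold. We use instead a topological bound for
commutators of automorphisms of a circle bundle (Lemma~\ref{commutator}), which
needs no positivity.

Theorem~\ref{local} leaves us with manifolds that have no invariant analytic
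subsets. In dimension three we treat all such manifolds of positive algebraic
dimension, and obtain the following.

\begin{theorem}\label{main}
Let $X$ be an irreducible compact complex space. The group $\Aut(X)$ is Jordan
in each of the following cases:
\begin{itemize}
\item $X$ is a threefold that contains an analytic subset of dimension $2$
(Theorem~\ref{threefolds});
\item $X$ is singular and $\dim X=3$ (Corollary~\ref{singular});
\item $X$ is singular and normal, and $\dim X=4$ (Corollary~\ref{singular});
\item $X$ is a manifold of any dimension with $a(X)=0$, and some intersection
of hypersurfaces of $X$ has an irreducible component of dimension at most $2$
(Corollary~\ref{algzero}).
\end{itemize}
\end{theorem}

\begin{remark}
This is not a complete answer in dimension three. We do not settle the case of
smooth threefolds that contain no surface at all. These have algebraic
dimension $0$.
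\end{remark}

Section~\ref{prel} fixes notation and lists the results that we quote.
Section~\ref{torus} is topological and deals with finite groups acting on torus
bundles. Theorem~\ref{local} is proved in Section~\ref{vector}. In
Section~\ref{reduction} we study threefolds without invariant subsets and
dispose of algebraic dimension $2$. Section~\ref{curve} treats algebraic
dimension $1$ and completes the proof of Theorem~\ref{main}. The examples in
Section~\ref{examples} show what the hypotheses of Theorem~\ref{local} are
needed for, and that it applies where the theorem of \cite{MPZ} does not.

\section{Preliminaries and Notation}\label{prel}

{\bf Notation and Assumptions 1.}
\begin{itemize}
\item $\Diff(M)$ is the group of diffeomorphisms of a smooth manifold $M$.
\item $\MM(X)$ is the field of meromorphic functions on $X$.
\item For a holomorphic submersion $\pi:X\to B$ we write $T_\pi$ for the
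relative tangent bundle and $\Omega_\pi$ for its dual. An irreducible
hypersurface $D\subset X$ is {\sl horizontal} if $\pi(D)=B$.
\item An {\sl automorphism} of a vector bundle or of a principal bundle is
allowed to move the points of the base.
\item The {\sl circle bundle} of a complex line bundle is the quotient of the
complement of the zero section by the positive real scalars.
\item In an argument about an arbitrary finite subgroup $G$ of a given group, a
number is {\sl bounded} if it has an upper bound independent of $G$.
\end{itemize}

We will use the following facts.

\begin{itemize}
\item[{\bf (F1)}] The group $\GL(n,\BC)$ is Jordan (Jordan). The finite subgroups
of $\GL(n,\BQ)$ have bounded order (Minkowski). Hence so do the finite groups of
automorphisms of a given finitely generated abelian group.

\item[{\bf (F2)}] A finite group with an abelian subgroup of index $J$ has a
characteristic abelian subgroup of index at most $J^2$ (Chermak and Delgado, see
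\cite[Theorem~1.41]{Is}).

\item[{\bf (F3)}] For a closed smooth manifold $M$ there is a number $R(M)$ such
that every finite abelian subgroup of $\Diff(M)$ is generated by $R(M)$ elements
\cite{MS}.

\item[{\bf (F4)}] If an automorphism of finite order of an irreducible complex
space fixes a point and acts trivially on its Zariski tangent space, then it is
the identity. On a manifold, an automorphism of finite order is linearizable near
each fixed point (H. Cartan, see \cite[\S4]{PS21}).

\item[{\bf (F5)}] A compact complex space has a resolution of singularities to
which all its automorphisms lift \cite{BM}.

\item[{\bf (F6)}] If $Z$ is an irreducible compact complex space of dimension at
most $2$, then $\Aut(Z)$ is Jordan. By (F5) one may take $Z$ smooth. Then this is
classical for curves and is proved in \cite{PS21} for surfaces.

\item[{\bf (F7)}] Holomorphic vector bundles on a compact complex manifold
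satisfy the Krull--Schmidt theorem \cite{At}. In particular, a given bundle has
finitely many direct summands up to isomorphism.
\end{itemize}

The three lemmas of this section are known. We give the short proofs in the form
that we need.

\begin{lemma}\label{kernel}
Let $M$ be a closed smooth manifold, $G$ a finite group, and $G\to\Diff(M)$ a
homomorphism with kernel $K$ of order at most $b$. If the image has an abelian
subgroup $A$ of index at most $J$, then $G$ has an abelian subgroup of index at
most $J\cdot b!\cdot b^{R(M)}$.
\end{lemma}

\begin{proof}
Let $G_1$ be the centralizer of $K$ in the preimage of $A$. Its index in $G$ is at
most $J\cdot b!$. By (F3), $G_1$ is generated by its central subgroup $G_1\cap K$
and $R(M)$ further elements. Since $[G_1,G_1]\subset K$, each of these elements has
at most $b$ conjugates in $G_1$. The intersection of their centralizers is the
center of $G_1$, and it has index at most $b^{R(M)}$.
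\end{proof}

\begin{lemma}[cf.\ \cite{Da}]\label{aspherical}
Let $M$ be a closed connected aspherical smooth manifold whose fundamental group
is virtually polycyclic. Then $\Diff(M)$ is Jordan.
\end{lemma}

\begin{proof}
Let $G\subset\Diff(M)$ be finite. By the theorem of Borel, Conner and Raymond
\cite[\S3.1]{LR}, the kernel of $G\to\Out(\pi_1(M))$ is abelian. By a theorem of
Wehrfritz \cite{We}, $\Out(\pi_1(M))$ embeds in some $\GL(n,\BZ)$. So the image of
$G$ has bounded order by (F1).
\end{proof}

The next statement is due to V.A. Krasnov \cite{Kr} and to G. Fischer and
O. Forster \cite{FF}.

\begin{lemma}\label{horizontal}
Let $X$ be a connected compact complex manifold, and let $\pi:X\to B$ be a
holomorphic submersion with connected fibers onto a point or a smooth curve.
Assume that $\MM(X)=\pi^*\MM(B)$. Then $X$ has only finitely many horizontal
hypersurfaces.
\end{lemma}

\begin{proof}
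Let $D_1,\dots,D_N$ be distinct horizontal hypersurfaces with local equations
$f_i$. The logarithmic differentials of the transition functions of
$\OO_X(D_i)$ define a linear map $\BC^N\to H^1(X,\Omega_\pi)$. Let $V$ be its
kernel. For $v\in V$ there is a meromorphic section $\theta_v$ of $\Omega_\pi$
that locally differs from $\sum v_i\,df_i/f_i$ by a holomorphic section. We
choose $\theta_v$ to depend linearly on $v$.

On a general fiber $F$ the divisors $D_i\cap F$ are nonempty and pairwise have no
common component. The residue of $\theta_v|_F$ along a component of $D_i\cap F$
is a positive multiple of $v_i$. Hence $v\mapsto\theta_v|_F$ is injective.
Meromorphic functions on $X$ are constant on $F$, so a basis of $V$ gives sections
that are linearly independent over $\MM(X)$. By Cramer's rule there are at most
$\rk\Omega_\pi$ such sections. Thus $N\le h^1(X,\Omega_\pi)+\rk\Omega_\pi$.
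\end{proof}

\section{Principal torus bundles}\label{torus}

In this section $M$ is a closed connected smooth manifold, and all bundles and
maps are smooth. For line bundles over a two-dimensional torus, a bound like the
one in Proposition~\ref{torusbundle} below was obtained in
\cite[Proposition~2.10]{Mu17}.

\begin{lemma}\label{commutator}
For every principal circle bundle $P\to M$ there is an integer $N=N(P)>0$ with
the following property. Let $g,h$ be automorphisms of $P$ that generate a finite
group. Assume that the induced diffeomorphisms $\bar g,\bar h$ of $M$ commute and
act trivially on $H_*(M,\BZ)$. Then $[g,h]^N=\id$.
\end{lemma}

\begin{proof}
Let $c\in H^2(M,\BR)$ be the Euler class of $P$, and let $k\ge0$ be the largest
integer with $c^k\ne0$. Fix a class $y\in H_{2k}(M,\BZ)$ such that the integer
$m=\langle c^k,y\rangle$ is positive. Let $e$ be the order of the torsion subgroup
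of $H_{2k+1}(M,\BZ)$. We will show that
\[
N=(k+1)\,e\,m
\]
has the required property.

{\bf Step 1.} The commutator of $g$ and $h$ covers the identity of $M$ and has
finite order. Since $M$ is connected, it is a constant rotation. So
\[
hg=e^{2\pi i\mu}gh\qquad\text{for some }\mu\in\BQ,
\]
and we have to prove that $N\mu\in\BZ$.

Consider the following transformations of $\BR^2\times P$:
\[
\tilde g(s,t,p)=(s+1,\,t,\,e^{2\pi i\mu t}g(p)),\qquad
\tilde h(s,t,p)=(s,\,t+1,\,h(p)).
\]
They commute by the choice of $\mu$. They define free proper actions of $\BZ^2$ on
$\BR^2\times P$ and on $\BR^2\times M$. Taking quotients, we get a principal circle
bundle
\[
Q\to W=(\BR^2\times M)/\BZ^2 .
\]
The closed manifold $W$ is a fiber bundle over $\BR^2/\BZ^2$ with fiber $M$. Every
differential form on $M$ invariant under $\bar g$ and $\bar h$ defines a form on
$W$, which we denote by the same letter.

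{\bf Step 2.} By averaging, choose a connection form $\eta$ on $P$ invariant under
$g$ and $h$, normalized to have integral $1$ over each fiber. Then $d\eta$ is the
pullback of a closed invariant form $\omega$ on $M$, and $[\omega]=\pm c$. The form
$\eta-\mu s\,dt$ is invariant under $\tilde h$. It is also invariant under
$\tilde g$, because
\[
\tilde g^*(\eta-\mu s\,dt)=\eta+\mu\,dt-\mu(s+1)\,dt .
\]
So it is a connection form on $Q$, with curvature $\omega-\mu\,ds\wedge dt$. All
powers of the curvature have integer periods on $W$. We have
\[
(\omega-\mu\,ds\wedge dt)^{k+1}=\omega^{k+1}-(k+1)\mu\,\omega^k\wedge ds\wedge dt .
\]
The form $\omega^{k+1}$ is exact on $M$. By averaging it has an invariant
primitive, so it is exact on $W$ as well. Therefore
\begin{equation}\label{periods}
(k+1)\mu\int_Y\omega^k\wedge ds\wedge dt\in\BZ
\qquad\text{for all }Y\in H_{2k+2}(W,\BZ).
\end{equation}

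{\bf Step 3.} Every class in $H^*(M,\BR)$ is represented by an invariant form and
hence extends to $W$. Consequently the kernel of $H_*(M,\BZ)\to H_*(W,\BZ)$
consists of torsion elements.

Consider the integral homology spectral sequence of $W\to\BR^2/\BZ^2$. Its
coefficient systems are trivial by assumption. The only differential that affects
the term $E^2_{2,2k}$ is
\[
d^2:\ E^2_{2,2k}=H_{2k}(M,\BZ)\longrightarrow E^2_{0,2k+1}=H_{2k+1}(M,\BZ).
\]
Its image dies in $H_*(W,\BZ)$, so it is torsion, and $d^2(ey)=0$. Thus $ey$ is
the image of some $Y\in H_{2k+2}(W,\BZ)$ under the edge homomorphism.

Up to sign, this homomorphism is the intersection with a fiber, and the class dual
to a fiber is $[ds\wedge dt]$. Hence
\[
\int_Y\omega^k\wedge ds\wedge dt=\pm\int_{ey}\omega^k=\pm em .
\]
Now \eqref{periods} gives $N\mu\in\BZ$.
\end{proof}

\begin{proposition}\label{torusbundle}
Let $T$ be a compact real torus, $P\to M$ a principal $T$-bundle, and $b,J$ positive
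integers. Let a finite group $G$ act by automorphisms of $P$. Assume that
\begin{itemize}
\item the kernel of the action on $P$ has order at most $b$;
\item the image of $G$ in $\Diff(M)$ has an abelian subgroup of index at most $J$.
\end{itemize}
Then $G$ has an abelian subgroup whose index is bounded in terms of $b$, $J$ and the
isomorphism class of $P$.
\end{proposition}

\begin{proof}
By Lemma~\ref{kernel}, applied to the manifold $P$, we may assume that $G$ acts
faithfully. Passing to a subgroup of bounded index and using (F1), we may assume
that the image $A$ of $G$ in $\Diff(M)$ is abelian and acts trivially on
$H_*(M,\BZ)$.

An element of the kernel of $G\to A$ is a map $M\to T$ of finite order, hence a
constant. So this kernel lies in $T$ and is central in $G$. It follows that the
commutator is a bimultiplicative map $G\times G\to T$.

Write $T=(S^1)^r$, and let $P_1,\dots,P_r$ be the corresponding circle bundles. Put
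$N=N(P_1)\cdots N(P_r)$. By Lemma~\ref{commutator},
\[
[g^N,h]=[g,h]^N=\id\qquad\text{for all }g,h\in G.
\]
Therefore the preimage in $G$ of the subgroup of $N$-th powers in $A$ is central. By
(F3) its index is at most $N^{R(M)}$.
\end{proof}

\section{Vector bundles and invariant analytic subsets}\label{vector}

\begin{proposition}\label{vectorbundle}
Let $\EE$ be a holomorphic vector bundle on a connected compact complex manifold $Z$.
Let $\Gamma$ be a group of holomorphic automorphisms of $\EE$ whose image in $\Aut(Z)$
is Jordan. Then $\Gamma$ is Jordan.
\end{proposition}

\begin{proof}
Let $r=\rk\EE$, let $G\subset\Gamma$ be finite, and let $K$ be the kernel of
$G\to\Aut(Z)$. The characteristic polynomial of an element of $K$ is the same on all
fibers of $\EE$, so $K$ acts faithfully on each fiber. By (F1) and (F2), $K$ has a
characteristic abelian subgroup $A$ of bounded index. This subgroup is normal in $G$.

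Decompose $\EE$ according to the characters of $A$:
\[
\EE=\EE_1\oplus\dots\oplus\EE_l,\qquad l\le r .
\]
The summands are holomorphic subbundles, and $G$ permutes them. A subgroup
$G_1\subset G$ of index at most $r!$ preserves each of them. Let $P\to Z$ be the fiber
product of the circle bundles of $\det\EE_1,\dots,\det\EE_l$. This is a principal
$(S^1)^l$-bundle on which $G_1$ acts. By (F7), only finitely many isomorphism classes
of $P$ occur as $G$ varies.

The kernel of the action of $G_1$ on $P$ lies in $K$. An element of $A$ in this kernel
acts on each $\EE_j$ by a root of unity of order dividing $\rk\EE_j$. There are at most
$r^r$ such elements, so the kernel has order at most $r^r[K:A]$. It remains to apply
Proposition~\ref{torusbundle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\II\subset\OO_X$ be the ideal sheaf of $Z$. Then $\NN=\II/\II^2$ is a
$\Gamma$-equivariant coherent sheaf on $Z$. Let $r$ be its generic rank, and let
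$Z^\circ\subset Z$ be the dense Zariski open set on which $Z$ is smooth and $\NN$ is
locally free.

The Grassmannian of rank $r$ quotients of $\NN$ is a compact complex space over $Z$,
and its projection is an isomorphism over $Z^\circ$. Let $Z_1$ be its irreducible
component that dominates $Z$. The group $\Gamma$ acts on $Z_1$ and on the tautological
quotient bundle. Let $\tilde Z\to Z_1$ be a resolution as in (F5), and let $\EE$ be the
pullback of that bundle. We obtain a homomorphism $\rho$ from $\Gamma$ to the group of
holomorphic automorphisms of $\EE$.

The map $\tilde Z\to Z$ is equivariant and bimeromorphic, so the images of $\Gamma$ in
$\Aut(\tilde Z)$ and in $\Aut(Z)$ are isomorphic. By Proposition~\ref{vectorbundle}, the
group $\rho(\Gamma)$ is Jordan. It is now enough to check that $\rho$ is injective on
finite subgroups.

Let $g\in\ker\rho$ have finite order, and let $x\in Z^\circ$. Then $g$ is the identity
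on $Z$ and on the fiber $\NN(x)$. In the exact sequence
\[
\NN(x)\to T_x^*X\to T_x^*Z\to0
\]
it acts trivially on the two outer terms. So it acts unipotently on the Zariski
cotangent space $T^*_xX$. Having finite order, it acts trivially there, and $g=\id$ by
(F4).
\end{proof}

\begin{corollary}\label{small}
Let $X$ be an irreducible compact complex space. Assume that $\Aut(X)$ preserves an
analytic subset with an irreducible component $Z$ such that $\Aut(Z)$ is Jordan. Then
$\Aut(X)$ is Jordan. This applies, in particular, if $\dim Z\le2$.
\end{corollary}

\begin{proof}
The stabilizer of $Z$ has finite index in $\Aut(X)$, and it is Jordan by
Theorem~\ref{local}. The last assertion follows from (F6).
\end{proof}

\begin{corollary}\label{singular}
Let $X$ be a singular irreducible compact complex space. If $\dim X=3$, or if $X$ is
normal and $\dim X=4$, then $\Aut(X)$ is Jordan.
\end{corollary}

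\begin{proof}
The set $\Sing X$ is nonempty, invariant, and of dimension at most $2$.
\end{proof}

\begin{corollary}\label{algzero}
Let $X$ be a connected compact complex manifold with $a(X)=0$. If the intersection of
one or several hypersurfaces of $X$ has an irreducible component of dimension at most
$2$, then $\Aut(X)$ is Jordan.
\end{corollary}

\begin{proof}
By Lemma~\ref{horizontal}, with $B$ a point, $X$ has finitely many hypersurfaces. So the
given component is preserved by a subgroup of finite index in $\Aut(X)$. Apply
Theorem~\ref{local} and (F6).
\end{proof}

\begin{remark}
Suppose that the question of Section~\ref{intro} has a negative answer, and let $X$ be
a counterexample of the least possible dimension. By Corollary~\ref{small}, $X$ has no
nonempty proper invariant analytic subset. So $X$ is smooth and every orbit of
$\Aut(X)$ is Zariski dense.
\end{remark}

\section{Threefolds without invariant analytic subsets}\label{reduction}

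In this section and the next one we consider a threefold $X$ such that
\begin{equation}\label{star}
\text{no nonempty proper analytic subset of $X$ is $\Aut(X)$-invariant.}
\end{equation}

\begin{lemma}\label{submersion}
Let $X$ satisfy \eqref{star}, and let $a(X)\in\{1,2\}$. Then there are a connected
compact complex manifold $B$ of dimension $a(X)$, an action of $\Aut(X)$ on $B$ by
automorphisms, and an equivariant holomorphic submersion $\pi:X\to B$ with connected
fibers such that $\MM(X)=\pi^*\MM(B)$.
\end{lemma}

\begin{proof}
Take an algebraic reduction of $X$ (see \cite[\S3]{Ue}). It consists of a modification
$\nu:X_0\to X$ and a surjective holomorphic map $f:X_0\to B_0$ with connected fibers,
where $B_0$ is a projective manifold with function field $\MM(X)$. The group $\Aut(X)$
acts on $B_0$ birationally. We first find a normal compact model $B$ of $B_0$ on which
this action is biholomorphic.

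If $a(X)=1$, take $B=B_0$. Let $a(X)=2$. To a general point $b\in B_0$ assign the cycle
$\nu_*[f^{-1}(b)]$. By the flattening theorem \cite{Hi}, this assignment extends to a
holomorphic map from a modification of $B_0$ to the Barlet space of $1$-cycles of $X$
\cite{Ba}. The map is generically injective, so its image $B_1$ is a compact complex
space bimeromorphic to $B_0$. An automorphism of $X$ acts biholomorphically on the
Barlet space and takes general members of our family to members of the family. Hence it
preserves $B_1$. Let $B$ be the normalization of $B_1$.

In both cases we get an equivariant meromorphic map $\pi:X\dashrightarrow B$. Its
indeterminacy locus is empty by \eqref{star}. Next, $\pi^{-1}(\Sing B)$ is empty by
\eqref{star}, so $B$ is smooth. Finally, the critical locus of $\pi$ is empty for the
same reason. The general fiber of $\pi$ is connected, and hence all fibers are.
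\end{proof}

\begin{proposition}\label{two}
If $X$ satisfies \eqref{star} and $a(X)=2$, then $\Aut(X)$ is Jordan.
\end{proposition}

\begin{proof}
Let $\pi:X\to B$ be as in Lemma~\ref{submersion}. The group $\Aut(B)$ is Jordan by (F6).
The general fiber of an algebraic reduction of relative dimension $1$ is an elliptic
curve \cite[Theorem~12.4]{Ue}, so all fibers of $\pi$ have genus $1$. Their
$j$-invariant is a holomorphic function on $B$ and is therefore constant. By the theorem
of Fischer and Grauert \cite{FG}, $\pi$ is a holomorphic fiber bundle. Let $E$ be its
fiber. The monodromy takes values in the group $\Aut(E,0)$, which has order at most $6$.

{\bf Case 1.} The monodromy is trivial. Then $X$ is a principal $E$-bundle over $B$. An
automorphism of $X$ maps fibers to fibers, and its linear part in $\Aut(E,0)$ does not
depend on the fiber. So a subgroup of index at most $6$ in $\Aut(X)$ commutes with $E$.
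This subgroup is Jordan by Proposition~\ref{torusbundle}.

{\bf Case 2.} The monodromy is nontrivial. Let $G\subset\Aut(X)$ be finite, and let $K$
be the kernel of $G\to\Aut(B)$. A subgroup of index at most $6$ in $K$ acts on the fibers
by translations. Each of its elements is a section of the local system of torsion points
of $E$, that is, a torsion point fixed by the monodromy. A nontrivial element of
$\Aut(E,0)$ has at most $4$ fixed points. So $|K|\le24$, and Lemma~\ref{kernel} applies.
\end{proof}

\section{Threefolds fibered over a curve}\label{curve}

{\bf Notation and Assumptions 2.}
\begin{itemize}
\item $X$ is a threefold that satisfies \eqref{star}, and $a(X)=1$.
\item $\pi:X\to B$ is the submersion from Lemma~\ref{submersion}, and
$F_b=\pi^{-1}(b)$. The fibers are diffeomorphic to each other. We fix one of them and
call it $F$.
\item $\chi$ is the topological Euler characteristic of $F$.
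\item $\gamma$ is the genus of $B$. We have $\gamma\le1$, since otherwise $\Aut(B)$ is
finite and a finite union of fibers is invariant.
\item For a finite group $G\subset\Aut(X)$ we denote by $G_\pi$ the kernel of
$G\to\Aut(B)$, and by $K$ the subgroup of $G_\pi$ that acts trivially on $H^*(F,\BQ)$.
\end{itemize}

The subgroup $K$ does not depend on the choice of $F$, so it is normal in $G$. By (F1),
the index $[G_\pi:K]$ is bounded. Thus, by Lemma~\ref{kernel}, a bound for $|K|$ gives an
abelian subgroup of bounded index in $G$.

\begin{lemma}\label{fixed}
\begin{enumerate}
\item $X$ contains no horizontal surface.
\item If $z\in K$ and $z\ne\id$, then $\Fix(z)\to B$ is an unramified covering of degree
$\chi$. In particular, $\Fix(z)$ is empty if $\chi=0$, and $K$ is trivial if $\chi<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{horizontal}, the union of all horizontal surfaces is a proper analytic
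subset. It is invariant, hence empty.

(2) By (F4), $\Fix(z)$ is a compact submanifold whose tangent vectors are the
$z$-invariant tangent vectors of $X$. Since $\pi\circ z=\pi$, averaging a tangent vector
over $\langle z\rangle$ does not change its image under $d\pi$. So $\pi$ restricts to a
submersion on every component of $\Fix(z)$. By (1), all components are curves, and
$\Fix(z)\to B$ is an unramified covering. The fixed points of $z$ on $F$ are therefore
isolated, and each has index $1$. Their number is $\chi$ by the topological Lefschetz
formula.
\end{proof}

This way of counting isolated fixed points is used in \cite[\S5]{PS21} for a single
surface. In a family we also have to control the normal bundle of the fixed curve.

Let $\chi>0$, and let $z\in K$ have order $n>1$. Put $\Sigma=\Fix(z)$. The normal bundle
of $\Sigma$ is $N=T_\pi|_\Sigma$. Let $\zeta_1,\dots,\zeta_l$ be the distinct eigenvalues
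of $z$ on $N$, and let
\[
N=N_1\oplus\dots\oplus N_l
\]
be the decomposition into eigenbundles. The rank of $N_j$ may depend on the component of
$\Sigma$. The direct image $\pi_*N_j$ is a vector bundle on $B$. Let $r_j$ be its rank and
$d_j$ its degree. As $\Sigma\to B$ is unramified, $d_j$ is the total degree of $N_j$ on
$\Sigma$. Also $r_1+\dots+r_l=2\chi$, so $l\le2\chi$.

\begin{lemma}\label{degrees}
The numbers $|d_j|$ are bounded by a constant that depends only on $X$.
\end{lemma}

\begin{proof}
For a holomorphic vector bundle $V$ on $X$ with an action of $\langle z\rangle$, the
holomorphic Lefschetz formula \cite[\S4]{AS} reads
\begin{equation}\label{lefschetz}
\sum_q(-1)^q\tr\bigl(z\mid H^q(X,V)\bigr)=
\int_\Sigma\frac{\ch_z(V|_\Sigma)\,\td(\Sigma)}{\ch_z(\OO_\Sigma-N^*+\Lambda^2N^*)} .
\end{equation}
Here $\ch_z$ is the sum of the Chern characters of the eigenbundles, each multiplied by
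its eigenvalue. The formula extends by additivity to virtual bundles.

For $1\le k\le2\chi$ put
\[
V_k=\bigl(\Sym^kT_\pi-\Sym^{k-2}T_\pi\otimes\det T_\pi\bigr)\otimes
\bigl(\OO_X-\Omega_\pi+\Lambda^2\Omega_\pi\bigr),
\]
where $\Sym^{-1}T_\pi=0$. The second factor cancels the denominator in \eqref{lefschetz}.
The first factor is the $k$-th Adams operation applied to the rank $2$ bundle $T_\pi$. So
the right-hand side of \eqref{lefschetz} for $V_k$ equals
\[
\int_\Sigma\sum_{j=1}^l\zeta_j^k\bigl(\rk N_j+k\,c_1(N_j)\bigr)\td(\Sigma)
=\sum_{j=1}^l\bigl(kd_j+(1-\gamma)r_j\bigr)\zeta_j^k .
\]
The absolute value of the left-hand side is at most the total dimension of the cohomology
of the bundles that make up $V_k$. These bundles do not depend on $z$.

If $u$ is prime to $n$, then $z^u$ has the same fixed curve and the same eigenbundles as
$z$, with eigenvalues $\zeta_j^u$. Hence there is a constant $C$, depending only on $X$,
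such that
\begin{equation}\label{system}
\Bigl|\sum_{j=1}^l d_j\,\zeta_j^{uk}\Bigr|\le C
\qquad\text{for }1\le k\le l\text{ and }\gcd(u,n)=1 .
\end{equation}
The determinant $\det(\zeta_j^k)_{1\le j,k\le l}$ is an algebraic integer in the $n$-th
cyclotomic field. It is nonzero by the Vandermonde formula. So one of its Galois
conjugates has absolute value at least $1$. In other words,
$|\det(\zeta_j^{uk})|\ge1$ for some $u$ prime to $n$. For this $u$, Cramer's rule and
\eqref{system} give $|d_j|\le l!\,C\le(2\chi)!\,C$.
\end{proof}

\begin{proposition}\label{nonzero}
If $\chi\ne0$, then $\Aut(X)$ is Jordan.
\end{proposition}

\begin{proof}
Let $G\subset\Aut(X)$ be finite. If $\chi<0$, then $K$ is trivial and we are done. Let
$\chi>0$.

{\bf Step 1.} We show that $K$ has a characteristic cyclic subgroup of bounded index.

By Lemma~\ref{fixed}, $K$ acts faithfully on $F$. By (F6), it has an abelian subgroup $A$
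of bounded index. If $A$ is trivial, put $A_1=A$. Otherwise $A$ permutes the $\chi$ fixed
points on $F$ of one of its nontrivial elements. So a subgroup $A_1\subset A$ of index at
most $\chi$ fixes a point $x\in F$. It acts on $T_xF$ by two characters. Each of them is
injective, because nontrivial elements of $K$ have only isolated fixed points on $F$.
Hence $A_1$ is cyclic.

Put $m=[K:A_1]$, a bounded number. The subgroup generated by all $m!$-th powers of
elements of $K$ is characteristic. It lies in $A_1$ and has index at most $m!$ there.
This proves the claim. Let $z$ be a generator of this subgroup. Then $\langle z\rangle$ is
normal in $G$ and has bounded index in $G_\pi$. If $z=\id$, then $|K|$ is bounded, so we
assume that $z$ has order $n>1$.

{\bf Step 2.} We use the notation introduced before Lemma~\ref{degrees}. The group $G$
preserves $\Sigma$ and permutes the bundles $N_j$. The stabilizer $G_1$ of $N_1$ has index
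at most $2\chi$. It acts on the line bundle $\det\pi_*N_1$ over $B$ and on its circle
bundle $P$. By Lemma~\ref{degrees}, only finitely many isomorphism classes of smooth
bundles $P$ occur.

The eigenvalue $\zeta_1$ is a primitive $n$-th root of unity, since otherwise a
nontrivial power of $z$ would have a non-isolated fixed point on a fiber. The element $z$
acts on $P$ as the rotation by $\zeta_1^{r_1}$. So at most $r_1\le2\chi$ elements of
$\langle z\rangle$ act trivially on $P$. The kernel of the action of $G_1$ on $P$ lies in
$G_\pi$, and therefore has order at most $2\chi\,[G_\pi:\langle z\rangle]$. Since
$\Aut(B)$ is Jordan, Proposition~\ref{torusbundle} gives an abelian subgroup of bounded
index in $G_1$.
\end{proof}

For $\chi=0$ we use the Enriques--Kodaira classification \cite[Chapter~VI]{BHPV}. We also
use Bogomolov's theorem that a surface of class VII with $b_2=0$ is a Hopf surface or an
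Inoue surface (see \cite{Te}).

\begin{lemma}\label{fibers}
If $\chi=0$ and $\chi(\OO_F)=0$, then $F$ is aspherical and $\pi_1(F)$ is virtually
polycyclic.
\end{lemma}

\begin{proof}
Both invariants vanish for every fiber $F_b$. If $F_b$ were not minimal, it would have a
minimal model with negative Euler characteristic. Such a model is ruled over a curve of
genus at least $2$, and this contradicts $\chi(\OO_{F_b})=0$. So $F_b$ is minimal and
belongs to one of two lists:
\begin{itemize}
\item[{\bf A.}] ruled surfaces over elliptic curves, Hopf surfaces, surfaces of Kodaira
dimension $1$;
\item[{\bf B.}] tori, bielliptic surfaces, primary and secondary Kodaira surfaces, Inoue
surfaces.
\end{itemize}
The surfaces of list {\bf B} are quotients of $\BC^2$, or of the product of $\BC$ and a
half-plane, by virtually polycyclic groups acting freely. So it is enough to find one
fiber in list {\bf B}.

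On every surface $S$ of list {\bf A}, some power $K_S^m$, $m\in\BZ$, of the canonical
bundle has a nonzero section that vanishes somewhere. This is clear in Kodaira dimension
$1$. In the other two cases $K_S$ is not torsion. Taking norms, we see that it suffices
to find a nonzero anticanonical section on a finite unramified covering of $S$.
\begin{itemize}
\item A ruled surface over an elliptic curve is covered by the projectivization either of
a sum of two line bundles or of the nontrivial extension of $\OO$ by $\OO$. In the first
case the sum of the two disjoint sections is an anticanonical divisor. In the second
case, twice the distinguished section is one.
\item A Hopf surface is covered by the quotient of $\BC^2\setminus\{0\}$ by a contraction
\[
(x,y)\mapsto(\alpha x+\lambda y^p,\beta y),\qquad(\alpha-\beta^p)\lambda=0 .
\]
The bivector $xy\,\partial_x\wedge\partial_y$ is invariant if $\lambda=0$, and
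$y^{p+1}\partial_x\wedge\partial_y$ is invariant if $\lambda\ne0$.
\end{itemize}

Suppose that all fibers belong to list {\bf A}. Then one and the same $m$ serves for
infinitely many of them. Put $\LL=(\det\Omega_\pi)^m$. By Grauert's base change theorem,
for all but finitely many $b$ the fiber of $\pi_*\LL$ at $b$ is $H^0(F_b,K_{F_b}^m)$.
Choose such a $b$ for which $K_{F_b}^m$ has a nonzero section $\sigma$ vanishing at a
point $x$.

For a line bundle $H$ of large degree on $B$, the sheaf $\pi_*\LL\otimes H$ is globally
generated. So $\sigma$ extends to a section of $\LL\otimes\pi^*H$ on $X$. A component
through $x$ of the zero divisor of this section meets $F_b$ and differs from $F_b$. It is
therefore a horizontal surface, which contradicts Lemma~\ref{fixed}.
\end{proof}

\begin{proposition}\label{zero}
If $\chi=0$, then $\Aut(X)$ is Jordan.
\end{proposition}

\begin{proof}
Let $G\subset\Aut(X)$ be finite. By Lemma~\ref{fixed}, $K$ acts freely on $F$, so $|K|$
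divides $\chi(\OO_F)$. If $\chi(\OO_F)\ne0$, then $|K|$ is bounded and we are done. So we
may assume that Lemma~\ref{fibers} applies.

{\bf Case 1.} $B$ is an elliptic curve. Then $X$ is aspherical, and $\pi_1(X)$ is an
extension of $\BZ^2$ by $\pi_1(F)$. This group is virtually polycyclic, so $\Aut(X)$ is
Jordan by Lemma~\ref{aspherical}.

{\bf Case 2.} $B=\BP^1$. A finite subgroup of $\PGL(2,\BC)$ has a cyclic subgroup of index
at most $12$. So a subgroup $G_1\subset G$ of index at most $12$ fixes a point $b\in B$. The
normal bundle of $F_b$ is $F_b\times T_bB$. By (F4), the homomorphism
\[
G_1\to\Diff(F_b)\times\GL(T_bB)\cong\Diff(F)\times\BC^*
\]
is injective. The group on the right does not depend on $G$, and it is Jordan by
Lemma~\ref{aspherical}.
\end{proof}

We now drop the assumptions made at the beginning of this section.

\begin{theorem}\label{threefolds}
If a threefold $X$ contains an analytic subset of dimension $2$, then $\Aut(X)$ is Jordan.
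\end{theorem}

\begin{proof}
If $a(X)=0$, this is a case of Corollary~\ref{algzero}. If $a(X)=3$, then $X$ is Moishezon
and the result is in \cite{PS19}, \cite{MPZ}. Let $a(X)\in\{1,2\}$. If \eqref{star} fails,
we apply Corollary~\ref{small}. If it holds, we apply Proposition~\ref{two} for $a(X)=2$,
and Propositions~\ref{nonzero} and~\ref{zero} for $a(X)=1$.
\end{proof}

Together with Corollaries~\ref{singular} and~\ref{algzero}, this proves
Theorem~\ref{main}.

\section{Examples of bundles with invariant sections}\label{examples}

Let $E=\BC/(\BZ+\tau\BZ)$ be an elliptic curve, and let $\LL_d$ be a line bundle of degree
$d>0$ on $E$. The theta group of $\LL_d$ contains a Heisenberg group $H_d$ of order $d^3$.
It acts on $\LL_d$ over the translations by $d$-torsion points, and its abelian subgroups
have index at least $d$ (see \cite{Za}).

\begin{example}
Let $X$ be the total space of $\LL_d$ and $Z$ its zero section. The group $H_d$ induces an
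abelian group on $Z$ for every $d$. So the Jordan constant in Theorem~\ref{local} cannot be
bounded in terms of $Z$ and $\dim X$ alone. It depends on the normal bundle.
\end{example}

\begin{example}
Theorem~\ref{local} fails for non-compact $Z$. We adapt the construction of \cite{CPS}. Let
$Z=\BC^2/\BZ^2\cong(\BC^*)^2$, and consider the homomorphism
\[
q:Z\to E,\qquad(u,v)\mapsto u+\tau v .
\]
It is bijective on torsion points. Hence $H_d$ acts faithfully on
$q^*(\LL_d\oplus\LL_d^{-1})$ over translations of $Z$. This bundle has $c_1=0$, and $Z$ has
the homotopy type of a real $2$-torus, so the bundle is topologically trivial. Since $Z$ is
Stein, it is holomorphically trivial by the Oka--Grauert principle.

Let $\Gamma$ be the group of automorphisms of the trivial bundle $X=Z\times\BC^2$ that
cover translations. It preserves the zero section and induces an abelian group on it. But
it contains all the groups $H_d$, so it is not Jordan.
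\end{example}

\begin{example}
Here is a threefold that contains surfaces but has no nonempty invariant analytic subset
in class $\mathcal C$.

Let $S$ be an Inoue surface of type $S^{(+)}$ \cite{In}. It is not K\"ahler, contains no
curves, and has a holomorphic vector field without zeros. Its group $\mathrm{Pic}^0(S)$ is
isomorphic to $\BC^*$ and consists of flat bundles. Choose $\LL\in\mathrm{Pic}^0(S)$ of
infinite order, and put $X=\BP(\OO_S\oplus\LL)$.

An effective divisor on $X$ is given by a section of $\bigoplus_{j=0}^k\LL^j\otimes H$ for
some $k\ge0$ and some line bundle $H$ on $S$. A line bundle on $S$ with a nonzero section is
trivial, so only one summand can contribute. Hence the two obvious sections of $X\to S$
are the only irreducible surfaces in $X$. In particular, $a(X)=0$.

The flat connection on $\LL$ lifts the vector field to $X$. Its flow preserves each
irreducible component of an $\Aut(X)$-invariant analytic subset. The image of such a
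component in $S$ is therefore not a point, so it is the whole of $S$. Class $\mathcal C$ is
stable under holomorphic images and does not contain $S$. Thus no such component is in
class $\mathcal C$, and \cite[Theorem~1.1]{MPZ} does not apply to $\Aut(X)$. On the other
hand, Theorem~\ref{local} applies to the stabilizer of either section, which has index at
most $2$.
\end{example}

\end{document}
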